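\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\sign}{sign}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sig}{\Sigma}
\title[Toric Manifolds without Symplectic Structures]
{Nonpositive Volume Polynomials and Toric Manifolds without Symplectic Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every even $n\ge6$, we construct smooth complete toric varieties of
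complex dimension $n$ and Picard number seven that carry no symplectic
form, invariant or otherwise. No closed symplectic manifold has the same
real cohomology ring. Every divisor class on these varieties has
nonpositive top self-intersection, and the opposite orientation supports
no almost complex structure. The fans are obtained from a product of
three projective spaces by twisted star subdivisions. Infinitely many of
the examples in each dimension have a hard Lefschetz class. We also prove
that every smooth complete toric fourfold has a class with positive
fourth power. Consequently, a toric manifold with nonpositive volume
polynomial exists in dimension $n$ exactly when $n$ is even and at least
six.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A smooth projective toric variety is a symplectic manifold. A
nonprojective one has no K\"ahler metric, but it might still carry a
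symplectic form unrelated to its complex structure and torus action. Is
this always the case? The usual evidence is favorable: the manifold is
complex and simply connected, and some class of degree two has nonzero
top power. We show that the answer is nevertheless negative. The top
power can have the wrong sign for all classes at once, while no almost
complex structure induces the other orientation.

\subsection{Conventions and notation}
Varieties are complex algebraic varieties, and dimensions are complex
unless stated otherwise. A \emph{toric manifold} is the variety $X_\Sig$
of a smooth complete fan $\Sig$ in $N_\RR$, where $N\cong\ZZ^n$ and
$n\ge1$; it need not be projective. We give it the complex orientation
and identify classes of top degree with their integrals. We write
$\chi(X)$ for the Euler characteristic, $\sign(X)$ for the signature, and
$\rho(X)=b_2(X)$ for the Picard number. Rays are identified with their
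primitive generators, and $D_u$ is the class of the invariant divisor of
the ray $u$.

The cohomology ring of a toric manifold is generated by the $D_u$. The
relations are $\sum_u m(u)D_u=0$ for linear forms $m$ on $N$, and
$D_{u_1}\cdots D_{u_k}=0$ when $u_1,\ldots,u_k$ lie in no common cone
\citep[Theorem~10.8]{Danilov}. The number of rays is $n+\rho(X_\Sig)$,
and the number of maximal cones is $\chi(X_\Sig)$. For general background
see \citet{CLS} and \citet{BP}.

\begin{definition}
The \emph{volume polynomial} of a toric manifold $X$ of dimension $n$ is
the function $D\mapsto D^n$ on $H^2(X;\RR)$. It is \emph{nonpositive} if
$D^n\le0$ for every $D$.
\end{definition}

The volume polynomial is never identically zero, since $n$th powers span
$H^{2n}(X;\RR)$. It takes a positive value whenever $X$ has a nef and big
divisor, or a symplectic form inducing the complex orientation.

\subsection{Main results and context}
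\begin{theorem}[Nonsymplectic toric manifolds]\label{thm:main}
For every even $n\ge6$ and every integer $b\ge0$ there is a toric
manifold $X_n(b)$ of dimension $n$, with Picard number seven and odd Euler
characteristic, such that the following hold if $b\ge n$, or if $n=6$ and
$b\ge3$.
\begin{enumerate}
\item The volume polynomial of $X_n(b)$ is nonpositive.
\item No closed symplectic manifold has graded real cohomology ring
isomorphic to $H^*(X_n(b);\RR)$.
\end{enumerate}
In particular, $X_n(b)$ then admits no symplectic form, and is not
homotopy equivalent to any closed symplectic manifold.
\end{theorem}

For fixed $n$ the fans all have the same combinatorial type, and $X_n(0)$
is projective. Thus the existence of a symplectic form is not determined
by the face poset of the fan. The obstruction is also different from a
failure of the hard Lefschetz theorem: all but finitely many $X_n(b)$
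have a Lefschetz class (Proposition~\ref{prop:lefschetz}).

Our second result shows that the range of dimensions in the first
assertion cannot be enlarged.

\begin{theorem}[The exact range of dimensions]\label{thm:range}
A toric manifold of dimension $n$ with nonpositive volume polynomial
exists if and only if $n$ is even and $n\ge6$. In particular, every
toric manifold of dimension four has a class $D$ with $D^4>0$.
\end{theorem}

Nonprojective toric manifolds occur from dimension three on
\citep[\S9]{Oda1978}, and have Picard number at least four \citep{KS}.
\citet{Bonavero} and \citet{FP} studied threefolds whose projectivity is
obstructed by incompatible inequalities between degrees of invariant
curves, and Fujino and Payne showed that such a threefold may have no
nontrivial nef line bundle. Our construction uses the same mechanism,
arranged cyclically among three fibrations. Taking the fibers to be
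even-dimensional makes the contribution of each twist to the volume
polynomial a negative sum of squares.

Outside the category of varieties, \citet{Oguiso} constructed a Moishezon
threefold with $b_2=1$ and vanishing cubic form, which is therefore not
symplectic. It is an algebraic space and not a scheme, and its
obstruction cannot occur for a toric manifold. We know of no earlier
nonsymplectic example among smooth complete varieties. The congruence
that excludes the opposite orientation is due to
\citet[p.~777]{Hirzebruch87}. The new ingredients are the fans with
nonpositive volume polynomial and the positivity theorem for fourfolds.

We do not decide whether every toric manifold of dimension four, or of
odd dimension at least three, is symplectic. Theorem~\ref{thm:range} says
that in those dimensions the two classical necessary conditions always
hold for the same orientation: there is an almost complex structure, and
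there is a class with positive top power.

Section~\ref{sec:fans} constructs the fans, and Section~\ref{sec:volume}
computes their volume polynomials. Section~\ref{sec:symplectic} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:four} proves
Theorem~\ref{thm:range}. Section~\ref{sec:example} records the sixfold in
coordinates.

\section{Twisted star subdivisions}\label{sec:fans}

\subsection{Three disjoint fibers}
Fix an even $n\ge6$, and put
\[
 (r_1,r_2,r_3)=(2,2,n-4),\qquad m_i=n-r_i.
\]
All six numbers are even, with $r_i\ge2$ and $m_i\ge4$. For
$i\in\{1,2,3\}$, the indices $i+1$ and $i+2$ are read cyclically in
$\{1,2,3\}$.

Let $N_i$ have basis $u_{i,1},\ldots,u_{i,r_i}$, and set
$u_{i,0}=-\sum_{j\ge1}u_{i,j}$. Let $\Pi_i$ be the fan of $\PP^{r_i}$ with
these rays, and let $\sigma_{i,j}$ be its maximal cone omitting
$u_{i,j}$. In the product fan $\Pi=\Pi_1\times\Pi_2\times\Pi_3$ on
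$N=N_1\oplus N_2\oplus N_3$, consider the cones
\begin{equation}\label{eq:centers}
 \tau_i=\sigma_{i+1,0}+\sigma_{i+2,1}\quad(1\le i\le3),\qquad
 \tau_0=\sigma_{1,0}+\sigma_{2,0}+\sigma_{3,0}.
\end{equation}
For $i\ge1$ the orbit closure of $\tau_i$ is a fiber $\PP^{r_i}$ of the
projection to the other two factors. The orbit closure of $\tau_0$ is a
point.

No cone of $\Pi$ contains two of the cones~\eqref{eq:centers}. Indeed, for
$i\ge1$ the cone $\tau_i$ contains $\sigma_{i+2,1}$ and $\tau_{i+1}$
contains $\sigma_{i+2,0}$, so together they contain every ray of
$\Pi_{i+2}$. The same holds for $\tau_i$ and $\tau_0$.

Let $s_i$ be the sum of the generators of $\tau_i$, and let $\Pi^*$ be the
star subdivision of $\Pi$ at $s_0,s_1,s_2,s_3$. It is the smooth
projective fan of the blow-up along four disjoint centers. None of its
cones contains two of the new rays.

\subsection{Moving the new rays}
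We now displace three of the new rays, each in the direction of its
fiber.

\begin{construction}\label{con:fan}
For an integer $b\ge0$, set
\[
 c_i=b(u_{i,1}-u_{i,2}),\qquad w_i=s_i+c_i\quad(1\le i\le3),\qquad w_0=s_0.
\]
Let $\Sig_n(b)$ be the collection of cones obtained from those of $\Pi^*$
by replacing each generator $s_i$ with $w_i$.
\end{construction}

\begin{lemma}\label{lem:fan}
The collection $\Sig_n(b)$ is a smooth complete fan with the same face
poset as $\Pi^*$. Its toric manifold $X_n(b)$ has Picard number seven and
odd Euler characteristic.
\end{lemma}
\begin{proof}
For $i\ge1$, the cones of $\Pi$ containing $\tau_i$ cover the region
$R_i=(N_i)_\RR+\tau_i$. The three regions have disjoint interiors. Let
$\varphi_i$ be the function that is linear on the cones of $\Pi^*$, equals
one at $s_i$, and vanishes at all other rays. It is zero outside the
interior of $R_i$. At $x'+x''$, with $x'\in(N_i)_\RR$ and $x''\in\tau_i$,
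its value is the least coordinate of $x''$ in the generators of
$\tau_i$. Hence $\varphi_i$ is invariant under translation by
$(N_i)_\RR$, and
\[
 \Phi_i(x)=x+\varphi_i(x)c_i
\]
is a homeomorphism of $N_\RR$, with inverse $x\mapsto x-\varphi_i(x)c_i$.
It preserves $R_i$ and is the identity outside the interior of $R_i$.

Put $\Phi=\Phi_1\Phi_2\Phi_3$. On a maximal cone of $\Pi^*$ this map is
either the identity or has the form $x\mapsto x+\lambda(x)c_i$, where
$\lambda$ is an integral linear form with $\lambda(c_i)=0$. In both cases
it agrees with a lattice automorphism of determinant one. It sends $s_i$
to $w_i$ and fixes the other rays. Thus $\Sig_n(b)$ is the image of
$\Pi^*$ under a homeomorphism that is unimodular on every cone. It is
therefore a smooth complete fan with the same face poset.

There are $(n+3)+4$ rays, so the Picard number is seven. For $i\ge1$, the
cone $\tau_i$ lies in $r_i+1$ maximal cones of $\Pi$, each of which is
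replaced by $m_i$ cones. The cone $\tau_0$ is replaced by $n$ cones. Hence
\[
 \chi(X_n(b))=\prod_{i=1}^3(r_i+1)+\sum_{i=1}^3(r_i+1)(m_i-1)+(n-1).
\]
This is a sum of five odd numbers.
\end{proof}

\section{The volume polynomial}\label{sec:volume}

\subsection{Coordinates and additivity}
The rays $u_{i,j}$ with $j\ge1$ form a basis of $N$, so the divisors of the
other seven rays form a basis of $H^2(X_n(b);\RR)$. Every class can thus
be written uniquely as
\begin{equation}\label{eq:class}
 D=\sum_{i=1}^3 y_iD_{u_{i,0}}+\sum_{i=1}^3(y_{i+2}+p_i)D_{w_i}+qD_{w_0},
 \qquad y_i,p_i,q\in\RR.
\end{equation}
The shift by $y_{i+2}$ reflects the fact that $u_{i+2,0}$ is a generator
of $\tau_i$.

We compute $D^n$ one modification at a time. For a smooth complete fan
$\Sig$ and a vector $\xi\in N_\RR$ outside the spans of its cones of
codimension one, write $\xi=\sum_u\xi_{\sigma,u}u$ in the generators of
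each maximal cone $\sigma$. The localization formula of \citet{AB} gives
\begin{equation}\label{eq:localization}
 \Bigl(\sum_u a_uD_u\Bigr)^n
 =\sum_{\sigma}
 \frac{\bigl(\sum_{u\in\sigma}a_u\xi_{\sigma,u}\bigr)^n}
      {\prod_{u\in\sigma}\xi_{\sigma,u}}.
\end{equation}
Here $\sigma$ runs over the maximal cones, and $u\in\sigma$ runs over
their generators. Projectivity is not required. All that we use is that
each summand depends only on one cone and on the coefficients of its
rays.

For $0\le i\le3$, let $\Sig^{(i)}$ be the fan obtained from $\Pi$ by
subdividing only at $s_i$ and then replacing $s_i$ with $w_i$. It is smooth
and complete by the proof of Lemma~\ref{lem:fan}. On each of $\Pi$ and
$\Sig^{(i)}$, form a divisor by giving the rays that are present their
coefficients in~\eqref{eq:class}. Denote the top self-intersections by $V$
and $V^{(i)}$. The four modifications replace disjoint sets of maximal
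cones of $\Pi$. Applying~\eqref{eq:localization} with a common generic
$\xi$ therefore yields
\begin{equation}\label{eq:additive}
 D^n=V+\sum_{i=0}^3\bigl(V^{(i)}-V\bigr).
\end{equation}

\subsection{The contribution of one twist}
\begin{proposition}\label{prop:volume}
Put $M=n!/(r_1!\,r_2!\,r_3!)$. The class~\eqref{eq:class} satisfies
\begin{equation}\label{eq:volume}
 D^n=M\,y_1^{r_1}y_2^{r_2}y_3^{r_3}
 -\sum_{i=1}^3\sum_{k=0}^{m_i/2}\binom{n}{r_i+2k}
        b^{2k}\,y_i^{\,r_i+2k}\,p_i^{\,m_i-2k}-q^n.
\end{equation}
\end{proposition}
\begin{proof}
On the product of projective spaces,
$V=My_1^{r_1}y_2^{r_2}y_3^{r_3}$. The fan $\Sig^{(0)}$ gives the blow-up of
a point. The divisor on it is the pullback of the divisor on the product
plus $q$ times the exceptional divisor, because the generators of
$\tau_0$ have coefficient zero. Since $n$ is even, $V^{(0)}-V=-q^n$.

Now fix $i\ge1$, and abbreviate $r_i,m_i,y_i,p_i$ to $r,m,y,p$. Let $B$ be
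the blow-up of $\PP^{r_{i+1}}\times\PP^{r_{i+2}}$ at the fixed point of
$\tau_i$; it has dimension $m$. The cones of $\Sig^{(i)}$ are the sums of a
cone of $\Pi_i$ and a lifted cone of the fan of $B$, where $s_i$ is lifted
to $w_i$. Thus $X_{\Sig^{(i)}}\to B$ is a locally trivial $\PP^r$-bundle
\citep[Theorem~3.3.19]{CLS}.

Let $e\in H^2(B;\RR)$ be the exceptional class, and let $A$ be the pullback
to $B$ of the class of bidegree $(y_{i+1},y_{i+2})$. As $m$ is even,
\begin{equation}\label{eq:base}
 Ae=0,\qquad \int_Be^m=-1,\qquad
 \int_BA^m=\binom m{r_{i+1}}y_{i+1}^{r_{i+1}}y_{i+2}^{r_{i+2}}.
\end{equation}
We use the same letters for the pullbacks to the bundle. Then $e=D_{w_i}$
and
\[
 A=y_{i+1}D_{u_{i+1,0}}+y_{i+2}(D_{u_{i+2,0}}+D_{w_i}).
\]
The class $h=D_{u_{i,0}}$ restricts to a hyperplane on each fiber, and
\[
 V^{(i)}=(yh+A+pe)^n.
\]
The linear forms dual to $u_{i,1},\ldots,u_{i,r}$ give
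\[
 D_{u_{i,1}}=h-be,\qquad D_{u_{i,2}}=h+be,\qquad
 D_{u_{i,j}}=h\quad(j\ge3).
\]
The rays $u_{i,0},\ldots,u_{i,r}$ lie in no common cone, so
\[
 h^{r+1}=b^2e^2h^{r-1}.
\]
Consequently $h^{r+2k}=b^{2k}e^{2k}h^r$ and
$h^{r+2k+1}=b^{2k+2}e^{2k+2}h^{r-1}$ for $k\ge0$. Integration along the
fibers sends $h^r$ to one and the lower powers of $h$ to zero. Hence
\[
 V^{(i)}=\sum_{k=0}^{m/2}\binom n{r+2k}b^{2k}y^{r+2k}
               \int_Be^{2k}(A+pe)^{m-2k}.
\]
By~\eqref{eq:base}, the integral is $\int_BA^m-p^m$ for $k=0$ and
$-p^{m-2k}$ for $k\ge1$. The term $\binom nr y^r\int_BA^m$ equals $V$.
Substituting into~\eqref{eq:additive} proves~\eqref{eq:volume}.
\end{proof}

\section{The obstruction to symplectic forms}\label{sec:symplectic}

\subsection{Both orientations}
A nonpositive volume polynomial excludes symplectic forms inducing the
complex orientation. The other orientation is excluded by Hirzebruch's
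congruence, whose short proof we recall.

\begin{lemma}[{\citealp[p.~777]{Hirzebruch87}}]\label{lem:congruence}
A closed almost complex manifold $Y$ of real dimension $4k$, with the
induced orientation, satisfies
\[
 \chi(Y)\equiv(-1)^k\sign(Y)\pmod4.
\]
\end{lemma}
\begin{proof}
Write the generalized Todd genus of $Y$ as $\sum_{j=0}^{2k}T^jt^j$. Its
value is $\chi(Y)$ at $t=-1$ and $\sign(Y)$ at $t=1$, and $T^j=T^{2k-j}$
\citep[\S10]{Hirzebruch66}. Each $T^j$ is the index of a twisted
$\mathrm{Spin}^c$ Dirac operator, hence an integer \citep{AS}. Now
\[
 \chi(Y)-(-1)^k\sign(Y)=2(-1)^{k+1}\sum_{j\not\equiv k\ (\mathrm{mod}\ 2)}T^j.
\]
The involution $j\mapsto2k-j$ has no fixed point on the indices in this
sum, so the sum is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=X_n(b)$. Its Picard number and the parity of its Euler
characteristic are given by Lemma~\ref{lem:fan}.

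\smallskip\noindent
\emph{Nonpositivity.}
All exponents in~\eqref{eq:volume} are even. Keeping only the terms with
$k=m_i/2$ among those subtracted, and using $m_i\ge4$ and $b\ge1$, gives
\begin{equation}\label{eq:bound}
 D^n\le M\,y_1^{r_1}y_2^{r_2}y_3^{r_3}-b^4(y_1^n+y_2^n+y_3^n).
\end{equation}
The monomial $y_1^{r_1}y_2^{r_2}y_3^{r_3}$ is at most $\max_iy_i^n$, and
$M=n(n-1)(n-2)(n-3)/4<n^4$. Thus $D^n\le0$ if $b\ge n$. For $n=6$ we have
$M=90$, and the arithmetic--geometric mean inequality bounds the first
term of~\eqref{eq:bound} by $30(y_1^6+y_2^6+y_3^6)$. Hence $b\ge3$ suffices.

\smallskip\noindent
\emph{Symplectic forms.}
Suppose that $(Y,\omega)$ is a closed symplectic manifold and that
$f:H^*(Y;\RR)\to H^*(X;\RR)$ is an isomorphism of graded real algebras.
Then $Y$ is connected, has real dimension $2n$, and satisfies
$\chi(Y)=\chi(X)$. Orient it by $\omega^n$. There is a constant $c\ne0$ such
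that $\int_Xf(\alpha)=c\int_Y\alpha$ for all classes $\alpha$ of top degree.
Taking $\alpha=[\omega]^n$ and using nonpositivity shows that $c<0$.
Therefore $\sign(Y)=-\sign(X)$.

An almost complex structure compatible with $\omega$ induces the chosen
orientation of $Y$. Lemma~\ref{lem:congruence}, applied to $X$ and to $Y$,
now gives
\[
 \chi(X)\equiv(-1)^{n/2}\sign(X),\qquad
 \chi(X)\equiv-(-1)^{n/2}\sign(X)\pmod4.
\]
Adding these congruences shows that $\chi(X)$ is even, a contradiction.
\end{proof}

\subsection{Lefschetz classes}
A class $\ell\in H^2(X;\QQ)$ is a \emph{Lefschetz class} if multiplication
by $\ell^{\,n-j}$ is an isomorphism $H^j(X;\QQ)\to H^{2n-j}(X;\QQ)$ for
$0\le j\le n$. This condition is the nonvanishing of finitely many
determinants, and so it survives for general values of the twisting
parameter.

\begin{proposition}\label{prop:lefschetz}
For each even $n\ge6$, the manifold $X_n(b)$ has a Lefschetz class for all
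but finitely many $b$.
\end{proposition}
\begin{proof}
Let $\Delta$ be the simplicial sphere underlying $\Pi^*$, and let
$\QQ[\Delta]$ be its face ring, with a variable for each ray. Replace $b$
by an indeterminate $t$ in Construction~\ref{con:fan}. Let $S$ be the
quotient of $\QQ[t]\otimes\QQ[\Delta]$ by the resulting $n$ linear
relations. Its specialization at an integer $t=b\ge0$ is
$H^*(X_n(b);\QQ)$.

The generators of each maximal cone have constant determinant $\pm1$ as a
polynomial in $t$, by the proof of Lemma~\ref{lem:fan}. For every complex
value of $t$, the relations are therefore a linear system of parameters
of the Cohen--Macaulay ring $\CC[\Delta]$. The graded pieces of the
quotient have dimensions given by the $h$-vector of $\Delta$
\citep[Chapters~II and~III]{Stanley}. Thus each graded piece of $S$ is a
finitely generated $\QQ[t]$-module of constant fiber dimension, hence is
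free.

Choose a rational linear combination $\ell$ of the variables that is ample
on the projective variety $X_n(0)$. The determinants of its Lefschetz maps
on $S$ are polynomials in $t$. They are nonzero at $t=0$ by the hard
Lefschetz theorem, so together they have finitely many roots.
\end{proof}

\section{Positivity in dimension four}\label{sec:four}

In dimension four the signature leaves too few negative directions in the
middle cohomology for all squares to have nonpositive self-intersection.
We use the formula
\begin{equation}\label{eq:signature}
 \sign(X)=\sum_{j=0}^n(-1)^jb_{2j}(X),
\end{equation}
valid for every toric manifold of even dimension $n$
\citep[\S3.3]{Oda1988}. It does not require projectivity. It follows from
the Riemann--Roch identity $\sign(X)=\sum_j\chi(X,\Omega_X^j)$, since
$H^k(X,\Omega_X^j)$ vanishes for $k\ne j$ and has dimension $b_{2j}(X)$ for
$k=j$.

\begin{proposition}\label{prop:four}
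Every toric manifold $X$ of dimension four has a class
$D\in H^2(X;\RR)$ with $D^4>0$.
\end{proposition}
\begin{proof}
Write $H^j=H^j(X;\RR)$ and $\rho=\dim H^2$. Suppose that $x^4\le0$ for all
$x\in H^2$. We show that the complex squares form a cone of dimension
$\rho$, and then intersect its closure with a positive subspace.

\smallskip\noindent
\emph{No nonzero class has square zero.}
If $\alpha\in H^2$ and $\alpha^2=0$, then
\[
 0\ge(x+t\alpha)^4=x^4+4t\,\alpha x^3\qquad(x\in H^2,\ t\in\RR).
\]
Hence $\alpha x^3=0$ for all $x$. Cubes span $H^6$, so $\alpha=0$ by
Poincar\'e duality.

\smallskip\noindent
\emph{Some multiplication map $H^2\to H^4$ is injective.}
Choose $x\in H^2$ for which multiplication by $x$ has the largest rank,
and suppose that $x\alpha=0$ with $\alpha\in H^2$. We claim that
$\beta\alpha\in xH^2$ for every $\beta\in H^2$. Otherwise, take a basis
$xv_1,\ldots,xv_s$ of $xH^2$. For small $t\ne0$ the vectors
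\[
 (x+t\beta)v_1,\ \ldots,\ (x+t\beta)v_s,\qquad
 t^{-1}(x+t\beta)\alpha=\beta\alpha
\]
would be independent, contrary to the choice of $x$. Multiplying the
claimed relation by $\alpha$ gives $\beta\alpha^2=0$ for every $\beta$.
Products of two classes span $H^4$, so duality gives $\alpha^2=0$.
Therefore $\alpha=0$.

\smallskip\noindent
\emph{Intersection with a positive subspace.}
The map $z\mapsto z^2$ from $H^2\otimes\CC$ to $H^4\otimes\CC$ has injective
differential at $x$. The Zariski closure $Z$ of its image is thus an
irreducible cone of dimension $\rho$. The image is constructible, so $Z$
is also its closure in the usual topology.

By~\eqref{eq:signature}, $\sign(X)=b_4(X)-2(\rho-1)$. A maximal positive
definite subspace $P\subseteq H^4$ therefore has codimension $\rho-1$. The
intersection $Z\cap(P\otimes\CC)$ contains the origin and is cut out in
$Z$ by $\rho-1$ equations. It has dimension at least one, and so contains
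some $v\ne0$. Since $P$ is positive definite, $v\bar v>0$. Approximating
$v$ by squares gives a class $z\in H^2\otimes\CC$ with $z^2\bar z^2>0$. But
\[
 \frac1{2\pi}\int_0^{2\pi}
 \bigl(e^{\mathrm i\theta}z+e^{-\mathrm i\theta}\bar z\bigr)^4\,d\theta
 =6z^2\bar z^2>0,
\]
and every class under the integral is real. This contradicts the
assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For odd $n$ the volume polynomial is a nonzero odd function, so it takes
positive values. Toric manifolds of dimension two are projective.
Proposition~\ref{prop:four} treats $n=4$, and Theorem~\ref{thm:main}
supplies examples for every even $n\ge6$.
\end{proof}

\section{The sixfold in coordinates}\label{sec:example}

Take $n=6$ and $b=3$, and let $e_1,\ldots,e_6$ be the standard basis of
$\ZZ^6$. The fan $\Sig_6(3)$ has the nine rays
\[
 e_1,\ e_2,\ -e_1-e_2,\qquad e_3,\ e_4,\ -e_3-e_4,\qquad
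 e_5,\ e_6,\ -e_5-e_6
\]
of $\PP^2\times\PP^2\times\PP^2$, together with
\begin{align*}
 w_1&=(3,-3,1,1,-1,0),& w_2&=(-1,0,3,-3,1,1),\\
 w_3&=(1,1,-1,0,3,-3),& w_0&=(1,1,1,1,1,1).
\end{align*}
In the coordinates~\eqref{eq:class}, its volume polynomial is
\[
 D^6=90y_1^2y_2^2y_3^2
 -\sum_{i=1}^3\bigl(81y_i^6+135y_i^4p_i^2+15y_i^2p_i^4\bigr)-q^6
 \le-51\sum_{i=1}^3y_i^6.
\]
The Betti numbers are those of the blow-up of
$\PP^2\times\PP^2\times\PP^2$ along three disjoint planes and a point:
\[
 (b_0,b_2,\ldots,b_{12})=(1,7,13,17,13,7,1).
\]
Thus $\chi=59$ and, by~\eqref{eq:signature}, $\sign=-3$. A symplectic form
would have to induce the opposite orientation, of signature $3$.
Lemma~\ref{lem:congruence} would then require $59\equiv-3\pmod4$, which is
false.

\end{document}
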